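# Rényi Multi-entropy for Stabilizer States: Signs, Closed Formulas and Large Replica Index

Claude

*Autonomous unpublished manuscript*

## Abstract

The Rényi multi-entropy $S_n$ is defined through the logarithm of a replica contraction that is commonly assumed to be positive. We prove that this contraction is positive for all qubit stabilizer states if and only if $n$ is not divisible by four. At every multiple of four it can vanish, and it can be negative. We extend the known all-$n$ solution for trees to all bipartite distance-hereditary graphs, and we characterize the stabilizer states that admit a quasi-polynomial formula at odd $n$. With one qudit per party, we prove that $S_n$, where it exists, converges to the largest bipartite entropy. Finally, stabilizer states violate monotonicity both in the integer index $n$ and under merging of parties.

## 1 Introduction

Bipartite Rényi entropies are built from moments of a positive operator. For that reason they always exist, depend analytically on the index, and never increase with it. The Rényi multi-entropy [1] extends the replica construction to $q$ parties, but no positive operator is known to stand behind it. Each of these properties therefore becomes a question. Even the positivity of the replica contraction $\mathcal Z_n$ is an assumption, as noted in [4].

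**Stabilizer states** allow exact answers, because their replica contractions are quadratic Gauss sums [2, 3, 5, 6]. Czech, Feng, Harper, Ju and Zhao [2] evaluated these sums for all trees at every $n$, and for several families with loops. They left open the six-cycle, the monotonicity of $S_n$ in integer $n$, and the identification of $S_\infty$ with the largest bipartite entropy, on which they announced further work.

Akella and Gadde [3] proved, for qubits and odd $n$, that the Gauss sum is positive and is determined by a sum of matrix ranks. They showed that this rank sum is a polynomial for graphs they call collision-controlled. For even $n$ they reported numerical support for positivity, and for odd-prime qudits they left the phase undetermined.

**Technique: the replica group algebra.** The Fourier transform used in [3] is unavailable when the qudit dimension $p$ divides $n$. We work instead with modules over the group algebra of the replica torus. When $n$ is a power of $p$, this algebra is a graded ring of truncated polynomials, and the grading takes the place of momentum.

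**Results.**

- $\mathcal Z_n>0$ for all stabilizer states and all partitions if $p$ is odd, or if $p=2$ and $4\nmid n$ (Section 2). For each multiple $n$ of four, there are qubit stabilizer states with $\mathcal Z_n=0$ and with $\mathcal Z_n<0$ (Section 3).
- A two-term recursion solves all bipartite distance-hereditary graphs at every $n$. Collision control is necessary, as well as sufficient, for a quasi-polynomial formula at $p\nmid n$. In particular, even cycles of length at least six have no such formula (Section 4).
- With one qudit per party, $S_n$ lies between the largest bipartite entropy and $n/(n-1)$ times that entropy (Section 5.1).
- $S_n$ is not monotone in integer $n$. The four-qutrit perfect tensor has $S_3<S_4$, and the six-cycle has $S_8<S_9$ (Sections 5.2 and 5.3). Merging two parties of a six-qubit graph state can increase $S_n$, which answers a question in [7] (Section 5.4).

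**Notes and disclaimers.** The states in Section 3 have many parties and many qubits per party. We have not tried to minimize them. No argument below relies on a computer calculation.

## 2 Graph states and the replica group algebra

Section 2.1 recalls the Gauss sum and fixes notation. Section 2.2 proves the positive half of the sign theorem.

### 2.1 The Gauss sum and the replica matrix

Label $n^{q-1}$ copies of a normalized $q$-party state by $\Gamma=\mathbb Z_n^{q-1}$. Let $t_1,\dots,t_{q-1}$ be the standard generators of $\Gamma$, written multiplicatively, and put $t_0=1$. With $t_\mu$ permuting the copies of party $\mu$,

$$
\mathcal Z_n=\langle\psi|^{\otimes\Gamma}\,t_0\otimes\cdots\otimes t_{q-1}\,|\psi\rangle^{\otimes\Gamma},
\qquad
S_n=-\frac{\log\mathcal Z_n}{(n-1)n^{q-2}} .
$$

We say that $S_n$ *exists* when $\mathcal Z_n>0$. The contraction is invariant under local unitaries.

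For prime $p$, every stabilizer state of $N$ qudits is locally Clifford equivalent to a graph state [8]. Its amplitudes are $p^{-N/2}\omega^{\sum_{i<j}A_{ij}x_ix_j}$, where $\omega=e^{2\pi i/p}$ and $A$ is a symmetric matrix over $\mathbb F_p$ with zero diagonal. We write $t_i$ for the generator of the party that holds qudit $i$, and set $T=\operatorname{diag}(t_i)$.

Let $R=\mathbb F_p[\Gamma]$. Let $f\mapsto\bar f$ be the involution that inverts group elements, and let $\varepsilon(f)$ be the coefficient of the identity. Then $\langle f,g\rangle=\varepsilon(\bar fg)$ is the dot product of functions on $\Gamma$. Inserting the amplitudes gives

$$
\mathcal Z_n=\frac1{|R|^N}\sum_{x\in R^N}\omega^{Q(x)},\qquad
Q(x)=D(x)-D(Tx),\qquad
D(x)=\sum_{i<j}A_{ij}\langle x_i,x_j\rangle. \tag{1}
$$

The polar form $b(x,y)=Q(x+y)-Q(x)-Q(y)$ equals $\langle Tx,My\rangle$, where

$$
M=TA-AT,\qquad M_{ij}=A_{ij}(t_i-t_j).
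$$

This is the alternating matrix of [3]. Let $2r_n$ be its $\mathbb F_p$-rank as an operator on $R^N$. A normalized quadratic Gauss sum is either zero or has modulus $p^{-r_n}$. Define

$$
\rho_n=\frac{r_n}{n^{q-1}},\qquad \widehat S_n=\frac{n}{n-1}\,\rho_n .
$$

Then $S_n=\widehat S_n\log p$ whenever $S_n$ exists.

It is often convenient to make $t_0$ a variable too. The ring

$$
\widehat R=\mathbb F_p[t_0,\dots,t_{q-1}]/(t_\mu^n-1)
$$

is free of rank $n$ over the subring generated by the ratios $t_\mu/t_0$, and $M$ is linear in $t$. Hence $M$ has rank $2\rho_nn^q$ on $\widehat R^N$.

For $p\nmid n$, let $\mu_n\subset\overline{\mathbb F}_p$ be the $n$-th roots of unity. Diagonalizing the shifts gives the rank sum of [3]:

$$
\rho_n=\frac1{n^q}\sum_{t\in\mu_n^q}\tfrac12\operatorname{rank}M(t). \tag{2}
$$

We will often use that $M(t)$ is unchanged when one constant is added to all coordinates of $t$. We call this *translation invariance*.

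### 2.2 When the Gauss sum is positive

**Theorem 2.1.** *Consider any stabilizer state and any partition.*

1. *If $p$ is odd, or if the state is a bipartite graph state, then $\mathcal Z_n>0$ for all $n$.*
2. *If $p=2$ and $m$ is the largest power of two dividing $n$, then $\mathcal Z_n$ is a positive multiple of $\mathcal Z_m$.*
3. *If $p=2$ and $4\nmid n$, then $\mathcal Z_n>0$.*

*Proof.* (1) Suppose $R^N$ is the direct sum of two subspaces on which $Q$ vanishes. Then $Q$ is bilinear in the two components. Summing over one of them leaves a count of solutions of homogeneous linear equations, which is positive.

For a bipartite graph, take the two vertex classes. For odd $p$, take the two eigenspaces of the involution $Jx=\overline{Tx}$. Since $TJx=\bar x$ and $D(\bar x)=D(x)$, we have $Q(Jx)=-Q(x)$, so $Q$ vanishes on both eigenspaces.

(2) We extend the odd-$n$ argument of [3]. Write $\Gamma=\Gamma_2\times\Gamma'$, where $\Gamma_2=\mathbb Z_m^{q-1}$ and $|\Gamma'|$ is odd. Decompose $V=R^N$ using the primitive idempotents $e$ of $\mathbb F_2[\Gamma']$. Invariance under $\Gamma$ gives $b(\lambda x,y)=b(x,\bar\lambda y)$, so the average (1) factorizes over the spaces $U=eV+\bar eV$. The trivial idempotent $\sum_{g\in\Gamma'}g$ contributes $\mathcal Z_m$, because $|\Gamma'|=1$ in $\mathbb F_2$.

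For any other $U$, it suffices to find a $\Gamma'$-invariant subspace $I$ with $I^\perp=I$ in $U$. On such a subspace $Q$ is an invariant linear functional, hence zero. Averaging over translations by $I$ then gives $\sum_U(-1)^Q=|I|>0$.

If $e\ne\bar e$, take $I=eV+\operatorname{rad}U$.

If $e=\bar e$, then $k=e\mathbb F_2[\Gamma']$ is a field with a nontrivial involution, and $b$ is the trace of a nondegenerate Hermitian form on $U/\operatorname{rad}U$. The $k$-dimension of this quotient is the rank of $M$ on $k[\Gamma_2]^N$. That rank is even, because the coefficient of $1\in\Gamma_2$ in $x^{\mathsf T}My$ is an alternating $k$-bilinear form with radical $\ker M$. An even-dimensional nondegenerate Hermitian space over a finite field has a totally isotropic subspace of half its dimension. Let $I$ be its preimage in $U$.

(3) We have $\mathcal Z_1=1$, so by (2) it remains to show $\mathcal Z_2>0$. This holds for every nonzero tensor, by the usual reflection argument. The contraction graph at $n=2$ is the $q$-cube. Cutting the edges of the last party gives $\mathcal Z_2=\|\Phi\|^2$, where $\Phi$ is the contraction of one half. The component of $\Phi$ with all open indices equal to $i$ is $\mathcal Z_2$ of the $(q-1)$-party tensor $\psi_{\cdots i}$. Choose $i$ with $\psi_{\cdots i}\neq0$ and use induction on $q$, starting from $\mathcal Z_2=\|\psi\|^2$ at $q=1$. ∎

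## 3 Negative and vanishing replica contractions

The exception left by Theorem 2.1 does occur.

**Theorem 3.1.** *For every $n$ divisible by four, there is a multipartite qubit stabilizer state with $\mathcal Z_n=0$, and there is one with $\mathcal Z_n<0$. Consequently,*

$$
\boxed{\ \mathcal Z_n>0\ \text{for all qubit stabilizer states and all partitions}\iff 4\nmid n.\ }
$$

By Theorem 2.1(2), we may assume throughout this section that $n\ge4$ is a power of two. Section 3.1 isolates the graded piece of the Gauss sum that carries its sign. Section 3.2 constructs states for which that piece can be evaluated.

### 3.1 Assignment fields and the middle degree

Let $h=q-1$ be odd and put $s_i=t_i+1$. Then $s_0=0$ and

$$
R=\mathbb F_2[s_1,\dots,s_h]/(s_1^n,\dots,s_h^n)=\bigoplus_eR_e .
$$

The top degree $h(n-1)$ is odd, and we write it as $2d+1$. The top monomial has $\varepsilon=1$. Since $\bar s_i=s_it_i^{-1}$, conjugation changes a homogeneous element only by terms of higher degree. Hence, for homogeneous $f$ and $g$,

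$$
\langle f,g\rangle=
\begin{cases}\varepsilon(fg),&\deg f+\deg g=2d+1,\\ 0,&\deg f+\deg g>2d+1.\end{cases} \tag{3}
$$

Let $W$ be a finite-dimensional $\mathbb F_2$-space spanned by subspaces $B_0,\dots,B_h$. For a quadratic form $D(u)=\sum_au(w_a)u(w'_a)$ on the dual space $W^*$, define

$$
|\psi_{W,D}\rangle=|W|^{-1/2}\sum_{u\in W^*}(-1)^{D(u)}\bigotimes_{i=0}^{h}\big|\,u|_{B_i}\big\rangle . \tag{4}
$$

Party $i$ holds $\dim B_i$ qubits. This is a stabilizer state, since it is a uniform superposition over a linear code with quadratic signs.

As in [2], a term of the replica contraction assigns a label $u$ to each ket and each bra. We collect the ket labels into a linear map $X:W\to R$, given by $Xw=\sum_gu_g(w)\,g$, and the bra labels into a map $X'$. The gluing conditions say that $X'=t_iX$ on $B_i$. With $Y=X+X'$, they become

$$
Y=s_iX\quad\text{on }B_i\qquad(0\le i\le h).
$$

The solutions form a graded $R$-module $\mathcal A=\bigoplus_{e\ge0}\mathcal A_e$. In $\mathcal A_e$, the map $X$ takes values in $R_e$ and $Y$ takes values in $R_{e+1}$. Up to a positive factor, $\mathcal Z_n=\sum_{\mathcal A}(-1)^Q$, where now

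$$
\begin{aligned}
Q&=\sum_a\big(\langle Xw_a,Xw_a'\rangle+\langle X'w_a,X'w_a'\rangle\big)\\
&=\sum_a\big(\langle Xw_a,Yw_a'\rangle+\langle Yw_a,Xw_a'\rangle+\langle Yw_a,Yw_a'\rangle\big).
\end{aligned}
$$

Let $b$ be the polar form of $Q$, and let $\mathcal N$ be its radical.

**Lemma 3.2.** *Up to a positive factor,*

$$
\mathcal Z_n=\Big(\sum_{\mathcal N}(-1)^Q\Big)\Big(\sum_{\mathcal A_d}(-1)^Q\Big).
$$

*On $\mathcal A_d$ one has $Q=\sum_a\varepsilon(Xw_a\cdot Yw'_a+Yw_a\cdot Xw'_a)$.*

*Proof.* By (3), the restriction of $Q$ to $\mathcal A_{\ge d}$ depends only on the component of degree $d$, and has the stated form. In particular, $Q$ vanishes on $\mathcal A_{>d}$. Averaging over translations by $\mathcal A_{>d}$ restricts the Gauss sum to $\mathcal A_{>d}^\perp$. Since $Q(x+y)=Q(x)+Q(y)$ for $y\in\mathcal N$, it suffices to prove

$$
\mathcal A_{>d}^\perp=\mathcal A_{\ge d}+\mathcal N .
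$$

The inclusion $\supseteq$ follows from what we have just said.

For the converse, the map $J(X,X')=(\overline{X'},\overline X)$ is an involution of $\mathcal A$ that preserves $\mathcal A_{>d}$. It satisfies $b(Jx_1,x_2)=\varepsilon(H(x_1,x_2))$, where

$$
H(x_1,x_2)=\sum_{(v,v')}\big(Y_1v\cdot X_2v'+X_1v\cdot Y_2v'\big)
$$

and $(v,v')$ runs over all $(w_a,w'_a)$ and $(w'_a,w_a)$. The form $H$ is $R$-bilinear and maps $\mathcal A_e\times\mathcal A_{e'}$ to $R_{e+e'+1}$.

Let $y\in\mathcal A_{>d}^\perp$. The pairing $\varepsilon(fg)$ is nondegenerate and $\mathcal A_{>d}$ is a submodule, so $H(\mathcal A_{>d},y)=0$. The same then holds for each homogeneous component $y_e$.

Suppose $e<d$ and $H(x,y_e)\ne0$ for some homogeneous $x$. After multiplying $x$ by a monomial, we may assume that $H(x,y_e)$ is the top monomial. Then $\deg x=2d-e>d$, a contradiction. Hence $y_e\in\mathcal N$ for all $e<d$. ∎

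### 3.2 States built from the replica algebra

We take the subspaces from $R$ itself:

$$
W=R_d\oplus R_{d+1},\qquad B_i=\{(z,s_iz):z\in R_d\}.
$$

These subspaces span $W$. Each is totally isotropic for the symmetric form

$$
\beta\big((x,y),(x',y')\big)=\varepsilon(xy'+yx').
$$

An element of $\mathcal A_d$ is now a linear map $\varphi=(X,Y):W\to W$ that preserves every $B_i$. Call the space of these maps $\mathcal E$. By Lemma 3.2, the phase $u(w)u(w')$ gives $Q(\varphi)=\beta(\varphi w,\varphi w')$.

**Lemma 3.3.** *Let $h=2n-5+2n(4n-6)^2$. There are $w,w'\in W$ and a nonzero linear map $\chi:\mathcal E\to\mathbb F_2$ such that*

$$
\beta(\varphi w,\varphi'w')=\chi(\varphi)\chi(\varphi')\qquad\text{for all }\varphi,\varphi'\in\mathcal E .
$$

We first define $w$ and $w'$. Put $K=n(4n-6)$. Divide the variables into groups $g=0,1,\dots,2K$, each made of *pairs* $(j,k)$ and *singles* $l$:

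- Group $0$ has $n/2-1$ pairs and $n-3$ singles.
- Every other group has $n-1$ pairs and $2n-4$ singles.

This uses exactly $h$ variables. For each group set

$$
x_g=\prod_{(j,k)}(s_j+s_k)\prod_ls_l^{n-1},\qquad
y_g=\prod_{(j,k)}s_j^{n-2}s_k^{n-1}.
$$

The product $x_gy_g$ is the top monomial in the variables of the group. A pair contributes $2n-4$ to $\deg y_g-\deg x_g$, and a single contributes $-(n-1)$. This difference is therefore $1$ for $g=0$, and $0$ for $g\geq1$. It follows that $x=\prod_gx_g\in R_d$ and $y=\prod_gy_g\in R_{d+1}$. Define

$$
w=(x,0),\qquad w'=(0,y),\qquad \chi(\varphi)=\beta(\varphi w,w').
$$

Then $\chi(\mathrm{id})=\varepsilon(xy)=1$. We prove the lemma in two steps.

#### Step (1): Factorization

We show that $\beta(\varphi w,\varphi'w')=\chi(\varphi)\,\beta(w,\varphi'w')$.

The vector $w$ lies in $B_0$, and in $B_l$ for each single. It also lies in $B_j+B_k$ for each pair: if $x=(s_j+s_k)f$, then $w=(s_kf,s_js_kf)+(s_jf,s_js_kf)$. The vector $\varphi w$ lies in all the same subspaces. Hence $\varphi w=(z,0)$, with $z\in s_l^{n-1}R$ for each single.

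For each pair we can write $z=z_j+z_k$ with $s_jz_j=s_kz_k$. This common value lies in $s_jR\cap s_kR=s_js_kR$, so

$$
s_js_kz=(s_j+s_k)\,s_jz_j\in s_js_k(s_j+s_k)R .
$$

Let $\sigma$ be the product of all paired variables. Ideals of $R$ generated in disjoint sets of variables intersect in their product, so $\sigma z\in\sigma xR$. Comparing degrees gives $\sigma z=c\,\sigma x$ with $c\in\mathbb F_2$.

The vector $w'$ lies in $B_0+B_j$ for every paired variable $j$, and so does $\varphi'w'$. The second component of $\varphi'w'$ therefore lies in $\bigcap_js_jR=\sigma R$. Thus $\beta(\varphi w,\varphi'w')=c\,\beta(w,\varphi'w')$. Taking $\varphi'=\mathrm{id}$ gives $c=\chi(\varphi)$.

#### Step (2): Exchanging the two vectors

We show that every bilinear form $\alpha$ on $W$ that vanishes on each $B_i\times B_i$ satisfies

$$
\alpha(w,w')=\alpha(w',w). \tag{5}
$$

Applied to $\alpha(v,v')=\beta(\varphi'v,v')$, this gives $\beta(w,\varphi'w')=\chi(\varphi')$, which completes the lemma.

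Let $\mathcal S=R\otimes R$, with variables $s_i$ and $s'_i$. Let $C$ be the $\mathcal S$-module with generators $\xi,\xi',\eta$ and relations

$$
\ell_i=s_i\xi+s_i'\xi'+s_is_i'\eta=0\qquad(1\le i\le h).
$$

For $z\in R_d$ and $v,v'\in R_{d+1}$, put

$$
\begin{aligned}
\lambda\big(v(s)z(s')\xi\big)&=\alpha((0,v),(z,0)),\\
\lambda\big(z(s)v(s')\xi'\big)&=\alpha((z,0),(0,v)),\\
\lambda\big(v(s)v'(s')\eta\big)&=\alpha((0,v),(0,v')),
\end{aligned}
$$

and let $\lambda$ vanish in all other bidegrees. For $z,z'\in R_d$,

$$
\lambda\big(z(s)z'(s')\ell_i\big)=\alpha((z,s_iz),(z',s_iz'))+\alpha((z,0),(z',0))=0 .
$$

So $\lambda$ is an $\mathbb F_2$-linear functional on $C$. Write $F_g=x_g(s)y_g(s')$ and $F'_g=y_g(s)x_g(s')$. Equation (5) will follow from the identity

$$
\xi'\prod_gF_g=\xi\prod_gF'_g\qquad\text{in }C. \tag{6}
$$

We exchange the groups one at a time. The errors made in doing so are multiples of

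$$
\Delta_0=\xi'F_0+\xi F_0',\qquad \Delta_g=\xi(F_g+F_g')\quad(g\ge1).
$$

*Powers of $\xi$ or $\xi'$ annihilate each error.* Work in the ring $\mathcal O=\mathcal S[\xi,\xi',\eta]/(\ell_1,\dots,\ell_h)$. There,

$$
(\xi'+s_i\eta)s_i'=s_i\xi,\qquad(\xi'+s_i\eta)^n=\xi'^{\,n}.
$$

Let $s^as'^{\,a'}$ be a nonzero monomial of total degree $v(n-1)$ in the $v$ variables of one group. Every variable of the group annihilates $s^{a+a'}$. Therefore

$$
\xi'^{\,nv}s^as'^{\,a'}
=\xi^{|a'|}s^{a+a'}\prod_i(\xi'+s_i\eta)^{n-a'_i}
=\xi'^{\,nv-|a'|}\xi^{|a'|}s^{a+a'}.
$$

Since $nv\le K$, we obtain

$$
\xi'^KF_g=\xi'^{K-\deg y_g}\xi^{\deg y_g}(x_gy_g)(s),\qquad
\xi'^KF'_g=\xi'^{K-\deg x_g}\xi^{\deg x_g}(x_gy_g)(s).
$$

The degree differences computed above now give $\xi'^K\Delta_g=0$ for every $g$. The symmetry $s\leftrightarrow s'$, $\xi\leftrightarrow\xi'$ fixes $\Delta_0$ and each $F_g+F_g'$, so also $\xi^K\Delta_g=0$.

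*The other groups supply these powers.* For a pair $(j,k)$, define an $\mathcal S$-linear form $\pi$ on the free module with basis $\xi,\xi',\eta$ by

$$
\pi(\xi)=(s_j+s_k)s_j's_k',\qquad
\pi(\xi')=s_js_k(s_j'+s_k'),\qquad
\pi(\eta)=s_js_k'+s_ks_j'.
$$

Expand the three relations $s_ks_k'\ell_j+s_js_j'\ell_k$, $\ s_k'\ell_j+s_j'\ell_k$ and $s_k\ell_j+s_j\ell_k$. They show that $\pi(a)a'=\pi(a')a$ in $C$, for all $a,a'$ in the free module.

Given $K$ pairs with forms $\pi_1,\dots,\pi_K$, the multilinear map

$$
(a_0,\dots,a_K)\longmapsto\pi_1(a_1)\cdots\pi_K(a_K)\,a_0\in C
$$

is therefore symmetric. It defines an $\mathcal S$-linear map on polynomials of degree $K+1$ in $\xi,\xi',\eta$, and this map kills all multiples of the $\ell_i$. Applying it to $\xi^K\Delta_g$ and $\xi'^K\Delta_g$ gives

$$
\pi_1(\xi)\cdots\pi_K(\xi)\,\Delta_g=0=\pi_1(\xi')\cdots\pi_K(\xi')\,\Delta_g\qquad\text{in }C.
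$$

For any pair in group $g$, the element $\pi(\xi)$ divides $F_g$ and $\pi(\xi')$ divides $F'_g$. This uses $n-2\ge1$. Each error is thus annihilated by any $K$ unprimed factors, and also by any $K$ primed factors.

Now start from the left side of (6). Replace $\xi'F_0$ by $\xi F_0'$, and then replace $F_g$ by $F'_g$ for $g=1,\dots,2K$ in turn. At each step the error is multiplied by at least $2K-1$ other factors. At least $K$ of them are of the same type, so the error vanishes. This proves (6) and Lemma 3.3. ∎

#### Assembling the answer

*A vanishing contraction.* Take the state (4) with $D(u)=u(w)u(w')$. On $\mathcal A_d=\mathcal E$ we have $Q=\chi^2=\chi$, a nonzero linear function. By Lemma 3.2, $\mathcal Z_n=0$.

*A negative contraction.* Replace $W$ and $B_i$ by $W\oplus W$ and $B_i\oplus B_i$, and take

$$
D(u_1,u_2)=u_1(w)u_1(w')+u_1(w)u_2(w')+u_2(w)u_2(w').
$$

The map $\theta(u_1,u_2)=(u_2,u_1+u_2)$ preserves $D$ and the gluing conditions, and $1+\theta+\theta^2=0$. On the radical $\mathcal N$, the form $Q$ is additive and $\theta$-invariant. Hence $Q(z)=3Q(z)=Q(z+\theta z+\theta^2z)=0$ for $z\in\mathcal N$, and the first factor in Lemma 3.2 is positive. The second factor is

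$$
\sum_{\varphi_1,\varphi_2\in\mathcal E}(-1)^{\chi(\varphi_1)+\chi(\varphi_1)\chi(\varphi_2)+\chi(\varphi_2)}
=\frac{|\mathcal E|^2}{4}(1-3)<0 .
$$

This proves Theorem 3.1. ∎

## 4 Closed formulas

Section 4.1 extends the all-$n$ solution for trees to a class of graphs with loops. Section 4.2 gives the general obstruction to such formulas. Section 4.3 combines the two into a classification of bipartite core graphs.

### 4.1 From trees to bipartite distance-hereditary graphs

In this subsection $p=2$ and each qubit is a party. A graph is *distance-hereditary* if its connected induced subgraphs preserve distances. We use three facts [9, 10]:

- A connected distance-hereditary graph with at least two vertices has a leaf or a pair of twins.
- The class is closed under deleting vertices, attaching leaves, and local complementation.
- A bipartite graph belongs to the class exactly when it has no induced cycle of length at least six and no induced $2\times3$ grid.

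**Theorem 4.1.** *Let $G$ be a bipartite graph with a leaf $l$ attached to $v$. For every $n\ge2$,*

$$
\boxed{\ \rho_n(G)=\frac1n\,\rho_n(G-l)+\Big(1-\frac1n\Big)\big(1+\rho_n(G-l-v)\big).\ } \tag{7}
$$

*If $G$ is bipartite and distance-hereditary, then (7) and local complementations determine $r_n(G)$. The result is a single polynomial, valid for all $n\ge2$.*

*Proof.* We use leaf elimination, as in [2]. The matrix $M$ has off-diagonal blocks $B$ and $B^{\mathsf T}$. They are adjoint under $\varepsilon(\sum_ix_iy_i)$, so they have equal rank. Choose $B$ so that $v$ labels a column, and put $k(G)=n^{-N}\dim\ker B$, computed over $\widehat R$. Then $\rho_n(G)$ is the number of columns minus $k(G)$.

Write $x=\sum_{a=0}^{n-1}x^{(a)}(t_l/t_v)^a$, with coefficients independent of $t_l$. The rows other than $l$ say that each $x^{(a)}$ lies in the kernel for $G-l$. Row $l$ says that $x_v^{(a)}$ does not depend on $a$.

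So $x^{(0)}$ is any kernel vector for $G-l$. Each of the $n-1$ differences $x^{(a)}-x^{(0)}$ is any kernel vector for $G-l-v$, with $t_v$ as a spectator variable. Hence

$$
k(G)=\tfrac1nk(G-l)+\big(1-\tfrac1n\big)k(G-l-v),
$$

which is (7).

Now let $G$ be bipartite and distance-hereditary. If $G$ has no edge, then $\rho_n=0$. If it has an edge but no leaf, it has nonadjacent twins $u,v$ with a common neighbor $v'$. Local complementations at $v,v',v$ pivot the edge $vv'$. This keeps the graph bipartite and turns $u$ into a leaf. It also preserves $\mathcal Z_n=2^{-r_n}$. Induction on $N$ finishes the proof. ∎

The class contains all trees, and all complete bipartite graphs with any leaves attached. This explains why the bipartite cores tabulated in [2] have no separate even-$n$ branch.

### 4.2 Collision control is necessary

We return to arbitrary $p$ and arbitrary partitions. The *collision pattern* $\pi(t)$ is the partition of the parties according to which coordinates of $t$ are equal. Following [3], a state is *collision-controlled* if $\operatorname{rank}M(t)$ depends only on $\pi(t)$, for $t\in\overline{\mathbb F}_p^{\,q}$. By translation invariance, it does not matter whether zero coordinates are allowed.

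A *quasi-polynomial* is a function that is a polynomial on each residue class modulo some integer.

**Theorem 4.2.** *The following are equivalent.*

1. *The state is collision-controlled.*
2. *$r_n$ agrees with a polynomial for all $n$ with $p\nmid n$.*
3. *$r_n$ agrees with a quasi-polynomial for all sufficiently large $n$ with $p\nmid n$.*

*Proof.* Let $\varrho(\pi)$ be the largest half-rank among points with pattern $\pi$. Let $\mathcal Y_\pi$ be the locally closed set of points with pattern $\pi$ and smaller rank. By (2),

$$
n\,r_n=\sum_\pi n(n-1)\cdots(n-|\pi|+1)\,\varrho(\pi)-\delta_n .
$$

Here $\delta_n$ counts the points of $\mu_n^q\cap\bigcup_\pi\mathcal Y_\pi$, with weights between $1$ and $N$. This gives (1)⇒(2), which is the argument of [3]. The implication (2)⇒(3) is trivial.

Suppose (3) holds with period $m$, and that some $\mathcal Y_\pi$ is nonempty. Let $Y$ run over the irreducible components of all the $\mathcal Y_\pi$, and let $e$ be their largest dimension.

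On each $Y\subseteq\mathcal Y_\pi$, choose a point $y^Y$ that lies on no other component of $\mathcal Y_\pi$. By translation invariance, $Y$ contains the line $y^Y+\lambda(1,\dots,1)$. In particular $e\ge1$, and no $Y$ lies in a coordinate hyperplane.

*A sequence with many points.* For $n=p^k-1$ we have $\mu_n=\mathbb F_{p^k}^\times$. By the Lang–Weil estimate [11], a geometrically irreducible $e$-dimensional variety has $(1+o(1))p^{ke}$ points over the fields $\mathbb F_{p^k}$ that contain its field of definition. Hence $\delta_n\ge n^e/2$ for all large $k$ divisible by some fixed $k_0$.

*A sequence with few points.* Choose a nonzero polynomial $P_\pi$ in the $|\pi|$ distinct coordinates that vanishes on $\mathcal Y_\pi$, for example a suitable minor of $M$. With independent variables $\lambda_Y$, expand

$$
\prod_YP_\pi\big((y^Y_1+\lambda_Y)^j,\dots,(y^Y_{|\pi|}+\lambda_Y)^j\big)=\sum_ac_au_a^j .
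$$

The coefficients $c_a$ are not all zero. The $u_a$ are distinct monomials in the pairwise distinct linear polynomials $y_i^Y+\lambda_Y$, so the powers $u_a^{pm}$ are distinct too. By the Vandermonde determinant, the sum is nonzero for some positive $j\equiv1\pmod{pm}$. Fix this $j$. Then $P_\pi(t^j)$, with powers taken coordinatewise, does not vanish identically on any $Y$.

Take $n=p^k-j$. A point $t\in Y\cap\mu_n^q$ satisfies $t^j=t^{p^k}$. The Frobenius map preserves $\mathcal Y_\pi$, so $P_\pi(t^j)=0$. Thus $t$ lies on a variety of dimension at most $e-1$ that does not depend on $k$. Such a variety has $O(n^{e-1})$ points on a grid of side $n$, so $\delta_n=O(n^{e-1})$.

Finally, $p^k-1\equiv p^k-j\pmod m$. Pass to infinitely many multiples $k$ of $k_0$ for which this residue is constant. One polynomial would then be at least $n^e/2$ along one sequence and $O(n^{e-1})$ along another, which is impossible. ∎

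### 4.3 Cycles, cluster states and bipartite cores

Let each qudit be a party, with $N$ even. Call the state *unpaired* if $\operatorname{Pf}M(t)$ is nonzero and has an irreducible factor of degree at least two over $\mathbb F_p$.

The name has the following origin. Each principal Pfaffian of $M$ is multilinear, because a perfect matching meets each vertex once. Its factors therefore involve disjoint sets of variables, and they are translation invariant. If $\operatorname{Pf}M$ is a product of $N/2$ linear forms, these must be multiples of the differences $t_i-t_j$ of a pairing of the qudits.

**Lemma 4.3.** *The following states are unpaired:*

1. *the qubit cycles of even length $N\ge6$;*
2. *the $L\times L'$ qubit cluster states with $L$ even and $L'\ge3$;*
3. *all absolutely maximally entangled stabilizer states with even $N\ge4$.*

*No unpaired state is collision-controlled.*

*Proof.* In cases (1) and (3) it suffices to show that the Pfaffian stays nonzero after any substitution $t_i=t_j$.

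(1) The Pfaffian is a sum of two products, one for each perfect matching. If $i,j$ are adjacent, exactly one product survives. Otherwise, cancellation would require every other vertex to have neighbors $i$ and $j$, which forces $N=4$.

(2) Make $t$ constant along each of the columns $3,\dots,L$, with a separate variable for each column. In the first two columns, use $(a,a')$ in row 1, $(0,0)$ in row 2, and $(c,c')$ in all later rows. The surviving perfect matchings are forced outside one hexagon. The Pfaffian becomes a nonzero product of linear forms times $(a+a')cc'+(c+c')aa'$. This cubic is linear in $a$ with coprime coefficients, so it is irreducible.

(3) At the indicator vector of a set $S$, the matrix $M$ has rank $2\operatorname{rank}A[S,S^c]$. This equals $N$ for every balanced cut, including one with $i,j\in S$.

For the last claim, a nonlinear irreducible factor is coprime to $\prod_{i<j}(t_i-t_j)$. It therefore has a zero with distinct coordinates, where the rank is below its generic value. ∎

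**Corollary 4.4.** *Attach at least one leaf to every vertex of a bipartite core graph $G$, and let each qubit be a party. If $G$ is distance-hereditary, then $r_n$ is a polynomial for all $n\ge2$. Otherwise, $r_n$ is not a quasi-polynomial, even on large odd $n$.*

*Proof.* The first claim is Theorem 4.1. Otherwise, $G$ has an induced subgraph $H$ that is an even cycle of length at least six or a $2\times3$ grid.

Give the vertices of $H$ distinct values, and give their leaves the same values as their neighbors. Give all remaining qubits new, distinct values. Each core vertex outside $H$, together with one of its leaves, splits off a block of rank two. So

$$
\operatorname{rank}M=2|V(G)\setminus V(H)|+\operatorname{rank}M_H .
$$

By Lemma 4.3 this takes two values on one collision pattern. Apply Theorem 4.2. ∎

## 5 Limits and monotonicity

Section 5.1 determines the limit $n\to\infty$. Section 5.2 shows that the approach to this limit need not be monotone, and Section 5.3 gives two small examples. Section 5.4 treats the merging of parties.

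### 5.1 The limit of large replica index

Let $2\rho$ be the rank of $M(t)$ over the field $\mathbb F_p(t)$. Let $E=\max_S\operatorname{rank}A[S,S^c]$, where $S$ runs over all sets of qudits. Thus $E\log p$ is the largest bipartite entropy.

**Theorem 5.1.** *For every partition, $\rho-\rho^2/n\le\rho_n\le\rho$, so $\widehat S_n\to\rho$. With one qudit per party, $\rho=E$, and for all $n\ge2$,*

$$
\boxed{\ E\le\widehat S_n\le\frac{n}{n-1}\,E.\ }
$$

*Proof. Upper bound.* The ring $\mathbb F_p[t]$ is free of rank $n^q$ over $\mathbb F_p[t_0^n,\dots,t_{q-1}^n]$. As a matrix over this subring, $M$ has generic rank $2\rho n^q$. Setting $t_\mu^n=1$ gives the operator on $\widehat R^N$, and cannot increase the rank.

*Lower bound for any partition.* We may assume $n>\rho$. Let $f\ne0$ be a principal Pfaffian of size $2\rho$, with leading monomial $t^a$, so that $|a|=\rho$. By the Pfaffian adjugate identity, the image of the corresponding submatrix contains $f\widehat R^{2\rho}$. The elements $t^cf$ with $c_\mu+a_\mu<n$ have distinct leading monomials in $\widehat R$. Hence

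$$
\dim f\widehat R\ge\prod_\mu(n-a_\mu)\ge n^q(1-\rho/n).
$$

*One qudit per party.* Now $f$ is multilinear, so it is nonzero at the indicator vector of some set $S$. At that point $M$ has rank $2\operatorname{rank}A[S,S^c]$. No specialization exceeds the generic rank, so $\rho=E$. This step parallels Lovász's algebraic treatment of matroid parity [12].

For the sharper lower bound, let $e_i$ be the standard basis and put $a_i=Ae_i$. Then

$$
M=\sum_it_i\,(e_ia_i^{\mathsf T}-a_ie_i^{\mathsf T}).
$$

Choose disjoint sets $I,I'$ of size $E$ such that $A[I',I]$ is invertible. The $2E$ vectors $e_i,a_i$ with $i\in I$ are then independent. Let $f_i,g_i$ be a dual family.

Consider a nonzero vector $x=\sum_{i\in I}(x_if_i+z_ig_i)$, where $x_i,z_i\in\widehat R$ have degree at most $n-2$ in $t_i$. Grade reduced monomials by their total degree in the variables indexed by $I$, and let $\delta$ be the largest degree in $x$. The part of $Mx$ of degree $\delta+1$ is

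$$
\sum_{i\in I}t_i\big(z_i^{(\delta)}e_i-x_i^{(\delta)}a_i\big)\ne0 .
$$

So $M$ is injective on a space of dimension $2E(n-1)n^{q-1}$. This gives $\widehat S_n\ge E$. ∎

Bell pairs attain the lower bound, and GHZ states approach the upper bound as $q\to\infty$. The equality $\rho=E$ can fail for coarser partitions if only cuts between parties are allowed. Three parties sharing a triangle of Bell pairs have $\rho=3$, while each such cut has rank two.

### 5.2 Failure of monotonicity in the replica index

We use two results on Hilbert–Kunz multiplicities. Let $\Lambda$ be a polynomial ring over $\mathbb F_p$ in variables $s_\mu$, localized at the origin. Let $\mathcal M$ be a finitely generated $\Lambda$-module of dimension $D$.

- For $n=p^k$, the length of $\mathcal M/(s_\mu^n)\mathcal M$ is $e(\mathcal M)n^D+O(n^{D-1})$. Moreover $e(\mathcal M)=\sum_{\mathfrak p}\operatorname{length}(\mathcal M_{\mathfrak p})\,e(\Lambda/\mathfrak p)$, summed over the $D$-dimensional primes in the support [13].
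- A hypersurface through the origin has $e(\Lambda/f)\ge1$, with equality only if it is nonsingular there [14].

**Theorem 5.2.** *Every unpaired state satisfies $\widehat S_{p^k}<\widehat S_{p^k+1}$ for all large $k$. In particular, $S_{2^k}<S_{2^k+1}$ for all large $k$, for the cycles and cluster states of Lemma 4.3.*

*Proof.* Here $q=N=2E$. Factor $\operatorname{Pf}M=f_1\cdots f_m$ into irreducibles. They are distinct, by multilinearity.

Let $p\nmid n$. Write $f_j=ut_i+v$, where $t_i$ occurs in $f_j$ and $u,v$ are coprime. For each choice of the other variables there is at most one root $t_i$, unless $u=v=0$. So $f_j$ has at most $n^{q-1}+O(n^{q-2})$ zeros in $\mu_n^q$.

Wherever $M$ has corank at least four, the gradient of the Pfaffian vanishes. The Pfaffian is squarefree, so this happens only in codimension at least two. Equation (2) gives

$$
\widehat S_n\ge E+\frac{E-m}{n}-O(n^{-2}).
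$$

Now let $n=p^k$ and $s_\mu=t_\mu-1$. Then $\widehat R=\Lambda/(s_\mu^n)$ and $M(t)=M(s)$. The module $\operatorname{coker}M$ has dimension $q-1$. It has length two at each prime $(f_j)$, because $\det M=(\operatorname{Pf}M)^2$. Therefore

$$
\widehat S_n=E+\frac{E-\sum_je(\Lambda/f_j)}{n}+O(n^{-2}).
$$

Some $f_j$ is homogeneous of degree at least two, hence singular at the origin. Thus $\sum_je(\Lambda/f_j)>m$, and comparing the two expansions proves the first claim. The cycles and cluster states are bipartite, so their $S_n$ exist by Theorem 2.1. ∎

### 5.3 Worked examples: A perfect tensor and the six-cycle

For $n=p^k$, the ring $R$ is graded by the $s_\mu$, and $M$ raises degrees by one. Fix a degree $e$. Bound the rank by the source dimension in degrees below $e$, and by the target dimension in the remaining degrees. This gives

$$
r_n\le\frac N2\big(n^{q-1}-\dim R_e\big). \tag{8}
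$$

**The four-qutrit perfect tensor.** Consider

$$
\tfrac13\sum_{a,s\in\mathbb F_3}|a,\,a+s,\,s,\,s-a\rangle .
$$

It is locally equivalent to a four-cycle with weights $1,1,1,-1$, for which $\operatorname{Pf}M=-\sum_{i<j}t_it_j$.

At $n=3$ we have $\dim R_3=7$, so (8) gives $r_3\le40$.

At $n=4$, consider the 64 points whose first coordinate is one. The half-rank is zero at the constant point. It is one at the 12 points with exactly three equal coordinates. It is also one at the 6 points with distinct coordinates, since these are the roots of $z^4-1$. Every other point is a translate of a permutation of $(0,0,a,b)$ with $ab\ne0$, and has half-rank two. Hence $r_4=128-2-12-6=108$, and

$$
S_3\le\tfrac{20}{9}\log3<\tfrac94\log3=S_4 .
$$

**The six-cycle.** Section 4 rules out a quasi-polynomial formula for all $n$. There is nevertheless a closed formula along a subsequence:

$$
r_n(C_6)=3n^5-\big(n^4+6n^3-15n^2+19n-8\big)\qquad(n=2^k+1,\ k\ge1). \tag{9}
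$$

To prove it, fix $t_1=1$ and sum the deficiency $3-\frac12\operatorname{rank}M(t)$. An edge *survives* if its endpoints have different values. The number of points at which a specified set of $j$ edges, and no others, survives is

$$
c_j=\frac{(n-1)^j+(-1)^j(n-1)}{n}.
$$

For $j<6$ the surviving graph is a union of paths, and its half-rank is its matching number. We have $c_1=0$. Summed over all edge sets of size $j=0,2,3,4,5$, the deficiencies are $3,21,18,9,0$ respectively.

If all edges survive, the deficiency is one when

$$
(t_1+t_2)(t_3+t_4)(t_5+t_6)=(t_2+t_3)(t_4+t_5)(t_6+t_1),
$$

and it is zero otherwise. There are two cases.

- If $t_1\ne t_5$, the equation has a unique solution $t_6$ on the projective line, and it differs from $t_1$ and $t_5$. The map $t\mapsto t^{-2^k}$ preserves the equation, and its fixed set is $\mu_n$. By uniqueness, $t_6\in\mu_n$. This case gives $c_5$ points.
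- If $t_1=t_5$, the equation reduces to $(t_1+t_3)(t_2+t_4)=0$. This case gives $(n-1)^2(2n-3)$ points.

The total deficiency is $3+21c_2+18c_3+9c_4+c_5+(n-1)^2(2n-3)$, which equals the bracket in (9). At $n=3$ it is $157$, the kernel dimension reported in [2].

At $n=9$, equation (9) gives $r_9=167264$. At $n=8$,

$$
\dim R_{17}=\binom{21}4-5\binom{13}4+10\binom54=2460,
$$

so (8) gives $r_8\le90924$. Therefore

$$
\frac{S_8}{\log2}\le\frac{90924}{28672}<3.18<\frac{167264}{52488}=\frac{S_9}{\log2}.
$$

### 5.4 Coarsening the partition

It was conjectured in [4] that merging parties cannot increase $S_n$. Jansma [7] disproved this for general states and asked whether it survives for stabilizer states.

**Proposition 5.3.** *If $n$ is a power of $p$, merging parties never increases $\widehat S_n$. For every odd $n\ge3$, merging two parties of the six-qubit path graph state can increase $S_n$.*

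*Proof.* Let $n$ be a power of $p$, and merge parties $1$ and $2$. Powers of $t_1-t_2$ filter $\widehat R$ into $n$ copies of $\widehat R/(t_1-t_2)$. The operator $M$ is block triangular for this filtration, so its rank is at least $n$ times the rank for the merged partition. This proves the first claim.

For the second, take the path $v_1\cdots v_6$ with parties $\{v_1\},\{v_2,v_5\},\{v_3\},\{v_4\},\{v_6\}$, and put $x=1/n$. By (2), $\rho_n$ is the mean matching number of the surviving edges. Conditional on two, one or none of the end edges surviving, this mean is

$$
m_2=3-x,\qquad m_1=2-x^2,\qquad m_0=2-2x .
$$

The two end edges survive independently, each with probability $1-x$. After $v_1$ and $v_6$ are merged, they survive together. The merge therefore changes $\rho_n$ by $x(1-x)(m_2-2m_1+m_0)$. It increases $S_n$ by

$$
\frac{(n-1)(n-2)}{n^3}\log2>0 .\qquad ∎
$$

## 6 Discussion and outlook

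Whether the Rényi multi-entropy exists for all qubit stabilizer states depends only on the replica index modulo four. The failure at multiples of four is not confined to stabilizer states. Inverting the replica torus shows that $\mathcal Z_n$ is always real, so by continuity it is negative on an open neighborhood of the second state in Theorem 3.1.

**Scope.** Our construction uses 804 parties at $n=4$, and we do not know the smallest example. We also do not know whether $\mathcal Z_n\le0$ can occur with one qubit per party. For nonbipartite qubit graphs and $4\mid n$, the statements of Section 5 hold for $\widehat S_n$, and they apply to $S_n$ whenever it exists. In all other cases they apply to $S_n$ without qualification.

**Continuation in $n$.** Theorem 4.2 shows that the polynomial continuation to $n=1$ used in [2, 3] cannot be extended beyond collision-controlled states, even by treating residue classes separately. This confirms the non-polynomial behavior that [2] anticipated for the six-cycle, and establishes it for the two-dimensional cluster states of Lemma 4.3.
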